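\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Lagrange spectrum of an arbitrary horseshoe]
{Discontinuities of Hausdorff dimension in the Lagrange spectrum of an arbitrary horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a horseshoe of a $C^2$ diffeomorphism $\varphi$ of a compact surface. For a real function $f$, let $L_f(t)$ be the Hausdorff dimension of the part of the associated Lagrange spectrum lying below $t$. We prove that, for generic $f$, the discontinuities of $L_f$ can accumulate only at the first accumulation point of the spectrum. Villamil had shown, for generic $\varphi$ near a conservative diffeomorphism, that they can accumulate at no more than two points. We remove both assumptions on $\varphi$ and exclude the second point. We also characterize the horseshoes for which $L_f$ is generically continuous. For every other horseshoe, there is no bound on the number of discontinuities that holds for generic $f$.
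\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical spectra}
For an irrational number $\alpha$, put $\ell(\alpha)=\limsup_{q\to\infty}(q\operatorname{dist}(q\alpha,\mathbb Z))^{-1}$. The finite values of $\ell$ form the \emph{Lagrange spectrum} $\mathcal L$. It is discrete below $3$ by a theorem of Markov, and it contains a half-line by a theorem of Hall; see \cite{CF}. Write $HD$ for Hausdorff dimension. Moreira \cite{M1} proved that $t\mapsto HD(\mathcal L\cap(-\infty,t))$ is continuous, and that it is positive exactly for $t>3$.

By Perron's formula, $\mathcal L$ is the set of finite upper limits of the function $[a_0;a_1,\dots]+[0;a_{-1},a_{-2},\dots]$ along orbits of the shift on $\mathbb N^{\mathbb Z}$. This description makes sense for other dynamical systems and other functions.

\subsection{Dynamical spectra}
Let $\varphi$ be a $C^2$ diffeomorphism of a compact surface $S$. A \emph{horseshoe} is an infinite, totally disconnected, compact hyperbolic set $\Lambda$ of saddle type that is transitive and locally maximal. For $f\in C^1(S,\R)$ and $x\in\Lambda$, let
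\[
\ell_f(x)=\limsup_{n\to\infty}f(\varphi^nx),\qquad m_f(x)=\sup_{n\in\mathbb Z}f(\varphi^nx),
\]
and let $\Lambda_t=\{x\in\Lambda:m_f(x)\le t\}$. The \emph{Lagrange spectrum} is $\mathcal L_f=\ell_f(\Lambda)$. We study the function
\[
L_f(t)=HD(\mathcal L_f\cap(-\infty,t)).
\]
All of its growth takes place between the points
\[
c_f=\sup\{t:L_f(t)=0\}\quad\text{and}\quad \tilde c_f=\inf\{t:L_f(t)=HD(\mathcal L_f)\}.
\]

For generic conservative $\varphi$ and generic $f$, the function $L_f$ is continuous. This is due to Cerqueira, Matheus and Moreira \cite{CMM} when $HD(\Lambda)<1$, and to Lima, Moreira and Villamil \cite{LMV} in general. Lima and Moreira \cite[Question 3]{LM} asked about continuity in the remaining cases. The difficulty is that the largest stable dimension and the largest unstable dimension may be carried by different pieces of $\Lambda_t$. They used this effect in \cite[Theorem C]{LM} to separate the Markov and Lagrange spectra.

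The closest earlier result is that of Villamil \cite[Theorem 1.1]{V}. It concerns a residual set of diffeomorphisms in a small neighborhood of a conservative one with a mixing horseshoe. For these diffeomorphisms and generic $f$, it shows that the discontinuities of $L_f$ can accumulate only at $c_f$ or, when $HD(\Lambda)\ge1$, at $\tilde c_f$.

\subsection{Statement of the main theorem}
Our result makes no assumption on $\varphi$ or $\Lambda$, and it rules out accumulation at $\tilde c_f$.

\begin{theorem}\label{main}
Let $\Lambda$ be any horseshoe of any $C^2$ diffeomorphism of $S$, and let $2\le r\le\infty$. There is a residual set $\mathcal P\subset C^r(S,\R)$ such that, for every $f\in\mathcal P$:
\begin{itemize}
\item $\max L_f=\min\{1,HD(\Lambda)\}$, and $c_f$ is the smallest accumulation point of $\mathcal L_f$;
\item for every $\epsilon>0$, the function $L_f$ has finitely many discontinuities in $[c_f+\epsilon,\infty)$.
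\end{itemize}
\end{theorem}

We also determine when discontinuities occur. For a periodic orbit $p$ with Lyapunov exponents $-\chi_s(p)<0<\chi_u(p)$, put $\rho(p)=\chi_s(p)/\chi_u(p)$. In the conservative case $\rho\equiv1$.

\begin{theorem}\label{dich}
Let $\Lambda$ and $\mathcal P$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] If $\rho$ is constant on the periodic orbits of $\Lambda$, then $L_f$ is continuous for every $f\in\mathcal P$.
\item[(b)] Otherwise, there is $f\in C^\infty(S,\R)$ such that $L_f$ has infinitely many discontinuities, accumulating at $c_f$. Moreover, for each $N$, the function $L_g$ has at least $N$ discontinuities for every $g$ in some $C^1$ neighborhood of $f$.
\end{enumerate}
\end{theorem}

\begin{remark}
In case (b), no bound on the number of discontinuities holds on a dense set of functions. However, the function $f$ constructed there is not generic. We do not decide whether the total number of discontinuities is finite for generic $f$, that is, whether one can take $\epsilon=0$ in Theorem \ref{main}.
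\end{remark}

\section{Preliminary results}

The letter $C$ denotes positive constants that may change from line to line, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

\subsection{Stable and unstable dimensions}
The facts in this subsection are standard; see \cite[Chapter 4 and Appendices 1, 2]{PT} and \cite{MM}.

Fix a Markov partition by small disjoint rectangles, indexed by an alphabet $\mathcal A$, and identify $\Lambda$ with the resulting subshift. We write $x_J$ for the restriction of the sequence $x$ to an interval $J$. An \emph{$n$-cylinder} is a set of points of $\Lambda$ with $x_{[-n,n]}$ prescribed.

The bundles $E^u,E^s$ are Lipschitz on $\Lambda$. Projecting along the invariant foliations gives $C^1$ coordinates $(\pi^u,\pi^s)$ on each rectangle, in which $\Lambda$ is a product. Here $\pi^u(x)$ encodes the \emph{future} $x_{[0,\infty)}$ and $\pi^s(x)$ encodes the \emph{past} $x_{(-\infty,0]}$. The Cantor sets $K^u=\pi^u(\Lambda)$ and $K^s=\pi^s(\Lambda)$, viewed in $\R$, are defined by expanding maps $\psi_u,\psi_s$ with H\"older derivatives.

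For $i\le n$ put
\[
u_x(i,n)=\|D\varphi^{i-n}|E^u_{\varphi^nx}\|,\qquad s_x(i,n)=\|D\varphi^{n-i}|E^s_{\varphi^ix}\|.
\]
We set both equal to $0$ if $i$ or $n$ is infinite. In an adapted metric, both lie between $\lambda_1^{n-i}$ and $\lambda_2^{n-i}$, where $0<\lambda_1\le\lambda_2<1$. By bounded distortion, they are comparable to the lengths of the intervals of $K^u$ and $K^s$ defined by the word $x_{[i,n]}$. If $x,y$ agree on $[m-N,n+N]$ and $m\le i\le n$, then
\begin{equation}\label{dist}
d(\varphi^ix,\varphi^iy)\le C\lambda_2^N\big(u_x(i,n)+s_x(m,i)\big).
\end{equation}
In this situation $u_y(i,n)/u_x(i,n)$ and $s_y(m,i)/s_x(m,i)$ tend to $1$ uniformly as $N\to\infty$.

A \emph{subhorseshoe} is a nonempty transitive subshift of finite type $H\subset\Lambda$; periodic orbits are allowed. There are countably many, and the infinite ones are horseshoes. Put $D_u(H)=HD(\pi^uH)$ and $D_s(H)=HD(\pi^sH)$. Both are smaller than $1$, and
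\begin{equation}\label{dim}
HD(H)=D_u(H)+D_s(H),\qquad D_*(H)=\max_\mu\frac{h(\mu)}{\chi_*(\mu)}\quad(*=u,s).
\end{equation}
Here $\mu$ runs over the invariant probabilities on $H$, $h$ is the entropy, and $\chi_u,-\chi_s$ are the mean Lyapunov exponents. In particular $D_u(H)$, $D_s(H)$, $HD(H)$ and the topological entropy of $H$ are comparable, uniformly in $H$.

For infinite $H$, the sets $\pi^uH$ and $\pi^sH$ are \emph{Ahlfors regular}. This means that each carries a measure for which balls of radius $R\le1$ centered on the set have mass $\asymp R^D$, where $D$ is the dimension of the set.

\subsection{Sets of finite type and connection of subhorseshoes}
For a compact invariant set $X\subset\Lambda$, let $X^{(n)}$ be the set of sequences all of whose words of length $n$ occur in $X$. It is the set of paths in a finite graph whose edges are these words, and $X^{(n)}$ decreases to $X$. The strongly connected components of the graph define finitely many subhorseshoes, the \emph{components} of $X^{(n)}$. If $X$ is transitive or is an $\omega$-limit set, then $X^{(n)}$ is a subhorseshoe.

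Fix $f\in C^1(S,\R)$. A subhorseshoe $H$ is \emph{below $t$} if $\max_Hf<t$. As in \cite{MV,V}, two subhorseshoes \emph{connect before $t$} if some subhorseshoe below $t$ contains both. We also need a one-way version. Write $A\to_tB$ if $A$ and $B$ are below $t$ and some $x$ with $m_f(x)<t$ \emph{goes from $A$ to $B$}, meaning that it is backward asymptotic to $A$ and forward asymptotic to $B$.

\begin{lemma}\label{conn}
The relation $\to_t$ is transitive, and $A,B$ connect before $t$ if and only if $A\to_tB\to_tA$. If $A,B$ are below $t$ and meet the same $n$-cylinder, they connect before $t+C\lambda_2^n$.
\end{lemma}

\begin{proof}
Let $x,x'$ realize $A\to_tB\to_tA'$, and let $X$ be the union of $A,B,A'$ and the orbits of $x,x'$. For large $n$ we have $f<t$ on $X^{(n)}$. The graph of $X^{(n)}$ contains a path from $A$ to $A'$, and it is strongly connected if $A'=A$. Conversely, a subhorseshoe containing $A$ and $B$ contains orbits going both ways. For the last assertion, exchange the futures of two points in the cylinder and use \eqref{dist}.
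\end{proof}

Define
\[
\Delta_f(t)=\sup\{HD(H):H\text{ is a subhorseshoe below }t\},
\]
with $\sup\emptyset=0$. This function is nondecreasing and left-continuous. If $\ell_f(x)<t$, then $H=\omega(x)^{(n)}$ is below $t$ for large $n$, and $\ell_f(x)\in f(H)$. As there are countably many subhorseshoes,
\begin{equation}\label{upper}
L_f\le\min\{1,\Delta_f\}.
\end{equation}

\subsection{A lower bound for the dimension of the spectrum}
In \cite{V}, the diffeomorphism is taken generic in order to apply Moreira's dimension formula \cite{M2}. We use instead a weaker estimate that holds for every $\varphi$. It rests on Marstrand's argument applied at many scales, an idea from \cite{PS,M2}. That this produces open sets of good directions is the semicontinuity phenomenon of Hochman and Shmerkin \cite{HS}. The passage from images of $f$ to Lagrange values follows Moreira and Roma\~na \cite{MR}.

\begin{lemma}\label{cone}
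Let $K\subset\R^2$ be compact and Ahlfors regular of dimension $D>0$, and put $d=\min\{1,D\}$. Given $\epsilon>0$ and an arc $J$ of unit vectors, there is $\kappa>0$ with the following property. For every nonempty relatively open $V\subset K$, there are arbitrarily small $\delta>0$ for which one can find $e\in J$ and a $\delta$-separated set $Z\subset V$ with
\[
\#Z\ge\delta^{-d+\epsilon},\qquad |\langle e,z-z'\rangle|\ge\kappa|z-z'|\quad(z,z'\in Z).
\]
\end{lemma}

\begin{proof}
Assume $K\subset[0,1)^2$, let $\mu$ be its regular measure, and let $b$ be a large integer. Consider the tree of $b$-adic squares meeting $K$. Say that two siblings of side $b^{-j}$ \emph{conflict} if their images under $\langle e,\cdot\rangle$ are within distance $b^{-j}$.

Choose $e\in J$ at random. Siblings whose centers are at distance about $2^ib^{-j}$ conflict with probability at most $C2^{-i}$, and a square has at most $C2^{iD}$ such siblings. Its expected number of conflicts is therefore at most $Cb^{D-d}\log b$. Call the square \emph{bad} if it has more than $b^{D-d+\epsilon}$ conflicts. Fix $b$ so that this has probability at most $\epsilon/2$ and $b^\epsilon\ge8$.

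Given $k$, Fubini's theorem and Markov's inequality give $e\in J$ and $V'\subset V$, with $\mu(V')\ge\mu(V)/2$, such that each point of $V'$ lies in at most $\epsilon k$ bad squares of generations $1,\dots,k$. The set $V'$ contains $C^{-1}\mu(V)b^{kD}$ points that are $2b^{-k}$-separated.

Color the squares so that conflicting siblings have different colors. A greedy choice needs at most $2b^{D-d+\epsilon}$ colors for the squares that are not bad, and $b^2$ further colors suffice for the bad ones. The points of $V'$ then display at most $2^k(2b^{D-d+\epsilon})^kb^{2\epsilon k}$ color sequences of length $k$. So for large $k$ there is a set $Z$ of at least $b^{k(d-4\epsilon)}$ separated points with the same sequence.

Two points of $Z$ first separate into siblings of the same color, say of side $b^{-j}$. Then $|z-z'|\le2b^{1-j}$ and $|\langle e,z-z'\rangle|\ge b^{-j}$. This proves the lemma, with $4\epsilon$ in place of $\epsilon$, for $\kappa=1/(2b)$ and $\delta=b^{-k}$.
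\end{proof}

\begin{proposition}\label{lower}
Let $A,B$ be infinite subhorseshoes, let $y\in\Lambda$ go from $B$ to $A$, and let $\epsilon>0$. There is an open and dense cone $\Theta(A,B,y,\epsilon)\subset T_y^*S$ with the following property. Suppose that $f\in C^1(S,\R)$ satisfies
\[
Df_y\in\Theta(A,B,y,\epsilon),\qquad f(y)>\sup_{n\ne0}f(\varphi^ny),\qquad A\to_{f(y)}B.
\]
Then $L_f(t)\ge\min\{1,D_u(A)+D_s(B)\}-\epsilon$ for all $t>f(y)$.
\end{proposition}

\begin{proof}
Choose $n_0$ such that $y_{[n_0,\infty)}$ is a future of $A$ and $y_{(-\infty,-n_0]}$ is a past of $B$. Let $E$ be the set of points that have these two properties and agree with $y$ on $[-n_0,n_0]$.

Let $x'$ realize $A\to_{f(y)}B$. For $x\in E$ close to $y$, the maximum of $f$ on the union of $A$, $B$ and the orbits of $x,x'$ is $f(x)$. Form a sequence by alternating longer and longer central blocks of $x$ and $x'$, joined through $A$ and $B$. Its $\omega$-limit set contains $x$ and lies in that union. Hence $f(x)\in\mathcal L_f$.

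The chart $(\pi^u\circ\varphi^{n_0},\pi^s\circ\varphi^{-n_0})$ sends $y$ to a point $z_0$, and it sends $E$ onto a neighborhood of $z_0$ in $K=\pi^uA\times\pi^sB$. Let $F$ be $f$ in this chart, and put $d=\min\{1,HD(K)\}$. It suffices to find, in any given arc $J$, a vector $e$ with this property: whenever $\nabla F(z_0)$ is close to $e$, the image under $F$ of each neighborhood of $z_0$ in $K$ has dimension at least $d-\epsilon$.

Take $\kappa$ from Lemma \ref{cone} for $J$ and $\epsilon/2$, and fix $\eta\ll\kappa$. Let $R\ni z_0$ be the rectangle obtained by fixing many symbols of both coordinates. Let $\mathcal S$ be the semigroup of maps $g=g^u\times g^s:R\to R$ with $g(K\cap R)\subset K$, where $g^u,g^s$ are inverse branches of positive iterates of $\psi_u,\psi_s$. If $R$ is small enough, $\log|(g^u)'|$ and $\log|(g^s)'|$ vary by less than $\eta$ on $R$ for all $g\in\mathcal S$. Thus $\sigma(g)=\log|(g^u)'/(g^s)'|(z_0)$ is additive under composition up to an error of $2\eta$. Call $g$ \emph{balanced} if both factors are increasing and $|\sigma(g)|\le8\eta$.

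Given $g\in\mathcal S$, Dirichlet's theorem gives even $i,j>0$ such that the logarithms of the multipliers of $(g^u)^i$ and $(g^s)^j$ differ by less than $\eta$. Then $\hat g=(g^u)^{i-1}\times(g^s)^{j-1}$ satisfies $|\sigma(g\circ\hat g)|\le3\eta$. It follows that $g_1\circ\hat g$ is balanced for every $g_1$ with the same orientations as $g$ and with $|\sigma(g_1)-\sigma(g)|\le\eta$. So finitely many corrections $\hat g$ serve all maps for which $\sigma$ lies in a given bounded interval.

Apply Lemma \ref{cone} with $V=K\cap R$ to get $\delta,e,Z$. Since $A$ and $B$ are transitive, for each $z\in Z$ there is $g_z\in\mathcal S$ that maps $R$ into the ball $B(z,\eta\delta)$ and has both derivatives $\asymp\delta$ in absolute value. The constants here do not depend on $\delta$. Start from a balanced $g_0$ whose image is very close to $z_0$. Give each balanced map $g$ one balanced child $g\circ g_z\circ\hat g$ for each $z\in Z$, with $\hat g$ taken from a finite set independent of $\delta$.

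Suppose $|\nabla F(z_0)-e|<\eta$. For a descendant $g$ of $g_0$, put $|g|=(g^u)'(z_0)$. Then $\nabla(F\circ g)=|g|(e+O(\eta))$ on $R$. Hence the sets $F(g(g_zR))$, $z\in Z$, are at mutual distance at least $\kappa\delta|g|/2$. In generation $k$ we obtain $(\#Z)^k$ intervals whose mutual distances are at least a constant times $(\delta/C)^k$. The Cantor set they define lies in $F(K\cap g_0R)$. By the mass distribution principle, its dimension is at least $\log\#Z/\log(C/\delta)$. This exceeds $d-\epsilon$ if $\delta$ was chosen small.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that generically $L_f=\min\{1,\Delta_f\}$. The main step is then Proposition \ref{finite}: the subhorseshoes below $t$ whose entropy is at least a given $h>0$ connect before $t$ with members of a fixed finite set of periodic orbits, locally uniformly in $t$. It is an analogue, for the sets $\Lambda_t$, of the finiteness of homoclinic classes with entropy bounded below in \cite{BCS}. We deduce that $\Delta_f$ can jump only when two of these orbits become connected.

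The idea of connecting subhorseshoes through finitely many periodic orbits comes from \cite{V}. The argument there needs subhorseshoes of almost maximal unstable or stable dimension, which is why $\varphi$ has to be nearly conservative. We argue differently. If a connection fails, an orbit must pass very near the level set $\{f=t\}$ twice, and two such passages almost determine further symbols of the orbit. Repeating this, we reconstruct the orbit from so little information that its entropy must be small.

\subsection{The residual subset}

\begin{definition}
A number $t$ is a \emph{transverse level} of $f$ on a subhorseshoe $H$ if, for every $x\in H$ with $f(x)=t$:
\begin{enumerate}
\item[(T1)] $Df_x$ vanishes neither on $E^u_x$ nor on $E^s_x$;
\item[(T2)] if $n\ge1$ and $f(\varphi^nx)=t$, then $Df_x$ and $D(f\circ\varphi^n)_x$ are linearly independent.
\end{enumerate}
\end{definition}

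\begin{lemma}\label{generic}
\textup{(a)} Let $\tau:C^r(S,\R)\to\R$ satisfy $|\tau(f)-\tau(g)|\le\max_\Lambda|f-g|$. For a residual set of $f$, the level $\tau(f)$ is transverse on $\Lambda$.

\textup{(b)} Let $H$ be a subhorseshoe with $HD(H)<1$. For a residual set of $f$, every level is transverse on $H$.
\end{lemma}

\begin{proof}
Functions without critical points on $\Lambda$ form an open set. This set is dense: in each rectangle the gradient maps $\Lambda$ to a null set, so it suffices to add a small linear function. We work in a small neighborhood of one such function.

Let $e^u,e^s$ be Lipschitz unit sections of $E^u,E^s$, and let $\Phi_f$ be one of the Lipschitz functions
\[
Df(e^u),\qquad Df(e^s),\qquad \big(Df\wedge D(f\circ\varphi^n)\big)(e^u,e^s).
\]
Let $Q$ be a cylinder of small diameter $\gamma$. In the third case assume that $Q\cap\varphi^nQ=\emptyset$. We claim that the open condition
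\[
\Phi_f\ne0\quad\text{on }Q\cap\{f=\tau(f)\}
\]
is dense. This gives (a), because there are countably many such conditions and (T2) follows from (T1) at fixed points of $\varphi^n$.

Take a smooth $g$ that vanishes near $\Lambda\setminus Q$ and, near $Q$, is affine in local coordinates, with unit gradient and $|g|\le C\gamma$. For a suitable direction of the gradient,
\[
\Phi_{f+\omega g}=\Phi_f+\omega\Psi\quad\text{on }Q,\qquad |\Psi|\ge C^{-1}.
\]
The function $\Omega=-\Phi_f/\Psi$ is $C$-Lipschitz, with $C$ independent of $\gamma$. If $|\omega|<\gamma$ and the condition fails for $f+\omega g$, then $\omega\in\Omega(Y)$, where
\[
Y=\{x\in Q:|\Omega(x)|<\gamma,\ f(x)+\Omega(x)g(x)=\tau(f+\Omega(x)g)\}.
\]
The hypothesis on $\tau$ gives $|f(x)-f(y)|\le C\gamma\,d(x,y)$ for $x,y\in Y$. One of $|Df(e^u)|$, $|Df(e^s)|$ is at least $C^{-1}$ on $Q$, say the first. For small $\gamma$ it follows that $d(x,y)\le C|\pi^ux-\pi^sy|$ is impossible to violate by a displacement along $E^u$ alone; precisely,
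\[
C^{-1}|\pi^ux-\pi^uy|-C|\pi^sx-\pi^sy|\le|f(x)-f(y)|\le C\gamma\,d(x,y),
\]
so $\pi^s$ is bi-Lipschitz on $Y$. Thus $HD(Y)\le D_s(\Lambda)<1$, and $\Omega(Y)$ has measure zero. This proves the claim.

For (b), use the same perturbation with $Y=Q\cap H$.
\end{proof}

Put $\tau(f)=\inf\{t:\Delta_f(t)\ge\min\{1,HD(\Lambda)\}\}$. This functional satisfies the hypothesis of Lemma \ref{generic}(a), and so does each $f\mapsto\max_Hf$. Let $\mathcal H$ be the countable set of points of $\Lambda$ homoclinic to periodic orbits. We define $\mathcal P$ by the following residual conditions.
\begin{enumerate}
\item[(P1)] Every level is transverse on every subhorseshoe of dimension less than $1$.
\item[(P2)] The level $\tau(f)$, and the level $\max_Hf$ for each subhorseshoe $H$, are transverse on $\Lambda$.
\item[(P3)] $f$ is injective on $\mathcal H$. Also $Df_y\in\Theta(A,A,y,1/k)$ for every infinite subhorseshoe $A$, every $y\in\mathcal H$ going from $A$ to $A$, and every $k\ge1$.
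\end{enumerate}

\begin{proposition}\label{formula}
If $f\in\mathcal P$, then $L_f=\min\{1,\Delta_f\}$. In particular $\tilde c_f=\tau(f)$, and the first assertion of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Let $H$ be an infinite subhorseshoe below $t$. By (T1) and the product structure, the maximum points of $f|_H$ are isolated, so they form a finite set $Y$.

There are subhorseshoes $A\subset H\setminus Y$ with $HD(A)$ arbitrarily close to $HD(H)$. To see this, consider the loops of length $n$ at a vertex of the graph of $H$, where $n$ is a large multiple of the period. For $d<D_u(H)$, the sum of the $d$-th powers of their unstable contractions grows exponentially with $n$, and likewise for $D_s$. This remains true after discarding the $O(n)$ loops that appear in a point of $Y$ starting at one of the times $0,\dots,n-1$. The other loops generate a transitive compact set $X$ disjoint from $Y$, and we take $A=X^{(n')}$ with $n'$ large.

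Choose $y\in H$ homoclinic to a periodic orbit of $A$, with $m_f(y)>\max_Af$. By (P3), after a shift we have $f(y)>\sup_{n\ne0}f(\varphi^ny)$. Proposition \ref{lower} gives $L_f(t)\ge\min\{1,HD(A)\}$. Together with \eqref{upper}, this proves the formula.

If $t<c_f$, then for large $n$ the components of $\Lambda_t^{(n)}$ have dimension zero, so they are periodic orbits. Hence $\mathcal L_f\cap(-\infty,t)$ is finite. This set is infinite for $t>c_f$. Thus $c_f$ is the smallest accumulation point of $\mathcal L_f$.
\end{proof}

\subsection{Orbits near a transverse level}\label{near}
In this subsection and the next, $t$ is a transverse level of $f$ on $\Lambda$. The constants $C$ depend only on $\varphi,\Lambda,f,t$.

\begin{lemma}\label{linear}
There are $\eta>0$ and $N_0$ with the following property. Let $x,y\in\Lambda$ agree on $[m,n]$, and put
\[
\xi=\pi^u(\varphi^ny)-\pi^u(\varphi^nx),\qquad\zeta=\pi^s(\varphi^my)-\pi^s(\varphi^mx).
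\]
An endpoint may be infinite, and then the corresponding term is omitted. For each $i\in[m+N_0,n-N_0]$ with $|f(\varphi^ix)-t|<\eta$, we can write
\[
f(\varphi^iy)-f(\varphi^ix)=a_i\xi+b_i\zeta
\]
in such a way that:
\begin{enumerate}
\item[(a)] $|a_i|\asymp u_x(i,n)$ and $|b_i|\asymp s_x(m,i)$, and the signs of $a_i,b_i$ depend only on $i$ and $x_{[m,n]}$;
\item[(b)] if $m,n$ are finite and $i<j$ are two such times, then $|a_ib_j-a_jb_i|\ge C^{-1}|a_jb_i|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $(\pi^u\circ\varphi^n,\pi^s\circ\varphi^m)$ on the rectangle defined by $x_{[m,n]}$. Join $x$ to $y$ by an unstable arc followed by a stable arc. Let $a_i,b_i$ be the mean values of the corresponding partial derivatives of $f\circ\varphi^i$ on these arcs.

For small $\eta$ and large $N_0$, the image of the rectangle under $\varphi^i$ lies in a small neighborhood of a point of $\Lambda\cap\{f=t\}$. So (a) follows from (T1) and bounded distortion.

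Put $R=a_ib_j/(a_jb_i)$. By (a), $|R|\le C\lambda_2^{2(j-i)}$, which proves (b) for all but finitely many values of $l=j-i$. Fix one of these values, and let $\eta\to0$ and $N_0\to\infty$. Every limit of $R$ has the form
\[
\frac{Df(e^u)\,D(f\circ\varphi^l)(e^s)}{D(f\circ\varphi^l)(e^u)\,Df(e^s)},
\]
evaluated at a point $z\in\Lambda$ with $f(z)=f(\varphi^lz)=t$. By (T2) and compactness, these numbers are bounded away from $1$.
\end{proof}

Put $w_x(i)=u_x(i,0)$ for $i\le0$ and $w_x(i)=s_x(0,i)$ for $i\ge0$. For $0<\delta<1$, let
\[
G_\delta=\{x\in\Lambda:t-f(\varphi^ix)\ge\delta\,w_x(i)\text{ for all }i\in\mathbb Z\}.
\]
By \eqref{dist}, we can fix $N=N(\delta)$ so that, whenever $x,y$ agree on $[m-N,n+N]$ and $m\le i\le n$,
\begin{equation}\label{glue}
|f(\varphi^iy)-f(\varphi^ix)|\le\frac\delta{20}\big(u_x(i,n)+s_x(m,i)\big),
\end{equation}
and also $u_y(i,n)\le2u_x(i,n)$ and $s_y(m,i)\le2s_x(m,i)$.

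An \emph{anchor} is a periodic point of $G_{\delta/5}$. Its orbit is below $t$, and we identify the point with its orbit when speaking of connections. An \emph{anchor of $x$} is an anchor in the $N$-cylinder of $x$. If $y$ agrees with an anchor $p$ on $[-N,\infty)$, then \eqref{glue} gives
\begin{equation}\label{tail}
|f(\varphi^iy)-f(\varphi^ip)|\le\tfrac14\big(t-f(\varphi^ip)\big)\qquad(i\ge0).
\end{equation}
The symmetric statement holds for pasts. In particular, anchors in the same $N$-cylinder connect before $t$.

Part (a) of the next lemma is a measurable form of the good positions of \cite{M1,CMM}. Part (c) follows Katok's construction of horseshoes \cite{K}.

\begin{lemma}\label{safe}
Let $\nu$ be an ergodic measure on $\Lambda_t$ with $h(\nu)>0$.
\begin{enumerate}
\item[(a)] The fibers of $\pi^u$ and $\pi^s$ are $\nu$-null, and $\nu(\bigcup_\delta G_\delta)=1$.
\item[(b)] Almost every $x\in G_\delta$ is a limit of anchors. For almost every $x\in G_\delta$ and all $n>0$ with $\varphi^nx\in G_\delta$, the anchors of $x$ connect before $t$ with those of $\varphi^nx$.
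\item[(c)] If $U$ is open, $\nu(U)>0$ and $\epsilon>0$, there is a subhorseshoe $H$ below $t$ that meets $U$ and satisfies $D_*(H)>h(\nu)/\chi_*(\nu)-\epsilon$ for $*=u,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the ergodic theorem, $-\frac1n\log\nu(x_{[1,n]}\mid x_{(-\infty,0]})\to h(\nu)>0$. So the conditional measures given the past have no atoms, and the fibers of $\pi^u$ are null.

A nonatomic measure on a line is carried by points that are accumulated from both sides by its support. Thus, for almost every $x$, there are $y_\pm\in\Lambda_t$ that agree with $x$ on $(-\infty,N_0]$ and lie on opposite sides of $x$ in its unstable leaf. If $i\le0$ and $f(\varphi^ix)>t-\eta$, then Lemma \ref{linear}(a) gives
\[
t\ge\max_\pm f(\varphi^iy_\pm)\ge f(\varphi^ix)+\delta\,u_x(i,0),
\]
with $\delta>0$ independent of $i$. For the other $i\le0$, the required inequality holds once $\delta\le\eta$. The argument for $\pi^s$ and $i\ge0$ is symmetric.

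(b) Call $x_{[0,n)}$ a \emph{safe loop} at a cylinder $Q$ of radius at least $N$ if $x,\varphi^nx\in G_\delta\cap Q$. Let $y$ be a bi-infinite concatenation of safe loops at $Q$, with $x_{[0,n)}$ in position $[0,n)$. Then $y$ agrees with $x$ on $[-N,n+N]$. By \eqref{glue}, for $0\le i\le n$,
\begin{align*}
t-f(\varphi^iy)&\ge\big(\tfrac\delta2-\tfrac\delta{20}\big)\big(u_x(i,n)+s_x(0,i)\big)\\
&\ge\tfrac\delta5\big(u_y(i,n)+s_y(0,i)\big).
\end{align*}
The same holds on every loop, so $y\in G_{\delta/5}$. In particular, repeating one safe loop gives an anchor in $Q$. The first assertion now follows from Poincar\'e recurrence.

Let $x,\varphi^nx\in G_\delta$ have anchors $p,p'$. Join the past of $p$, the word $x_{[0,n]}$ and the future of $p'$. By \eqref{glue} and \eqref{tail}, the resulting point shows that $p\to_tp'$. Almost surely the orbit of $x$ later returns to $G_\delta$ in the $N$-cylinder of $x$. The same construction then gives $p'\to_tp$.

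(c) Choose $\delta$ and a cylinder $Q\subset U$ of radius at least $N$ with $\nu(G_\delta\cap Q)>0$. Let $G\subset G_\delta\cap Q$ be a set of positive measure on which the Shannon--McMillan--Breiman limit and the limits defining the exponents are uniform. For infinitely many $n$ we have $\nu(G\cap\varphi^{-n}G)\ge\nu(G)^2/2$. For these $n$ there are at least $e^{n(h(\nu)-o(1))}$ safe loops of length $n$ whose contractions are $e^{-n(\chi_*(\nu)+o(1))}$.

These loops generate a transitive compact set $X$ that meets $Q$ and on which $f<t$. Its projections have dimensions at least $h(\nu)/\chi_*(\nu)-o(1)$. Take $H=X^{(n')}$ with $n'$ large.
\end{proof}

\subsection{Subhorseshoes and connection with periodic orbits}\label{key}

\begin{proposition}\label{finite}
Let $t$ be a transverse level of $f$ on $\Lambda$, and let $h>0$. There are a neighborhood $J$ of $t$ and finitely many periodic orbits with the following property. For each $t'\in J$, every subhorseshoe below $t'$ with entropy at least $h$ connects before $t'$ with one of these orbits.
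\end{proposition}

\begin{proof}
Suppose not. Then there are $t_k\to t$ and subhorseshoes $H_k$ below $t_k$, of entropy at least $h$, such that $H_k$ does not connect before $t_k$ with any orbit of period at most $k$. Let $\mu_k$ be the measure of maximal entropy of $H_k$. We may assume that $\mu_k$ converges to a measure $\mu$, which is carried by $\Lambda_t$. Write $\mu=\mu^++\mu^0$, where $\mu^+$ collects the ergodic components of positive entropy and $\mu^0$ those of zero entropy.

\medskip\noindent\emph{Step 1: good points and their colors.}
Fix $\epsilon>0$. By Lemma \ref{safe}(a), there is $\delta$ with $\mu^+(\Lambda\setminus G_\delta)<\epsilon$. Given a finite set $\mathcal F$ of anchors, call $x$ \emph{framed} if its anchors in $\mathcal F$ have values of $\pi^u$ strictly on both sides of $\pi^u(x)$, and values of $\pi^s$ strictly on both sides of $\pi^s(x)$.

By Lemma \ref{safe}(a),(b), each coordinate of $\mu^+$-almost every $x\in G_\delta$ lies strictly between the infimum and the supremum of that coordinate over the anchors of $x$. So we can fix $\mathcal F$ such that the set of framed points of $G_\delta$ has complement of $\mu^+$-measure less than $2\epsilon$.

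Let $M\ge N_0$ satisfy $\lambda_2^{2M}<\eta/2$, and choose $M'\ge2M$ with $\lambda_2^{M'}\le\lambda_1^{2M}$. Call $x$ \emph{good} if it is framed and
\[
t-f(\varphi^ix)>\tfrac\delta2w_x(i)\qquad(|i|\le M').
\]
Consider the points $x$ such that $x$ and $\varphi^Mx$ are good and their anchors connect before $t$. They form an open set. By Lemma \ref{safe}(b), it has a clopen subset $O$ with $\mu^+(\Lambda\setminus O)<4\epsilon$.

Let $\mathcal Z$ be the partition of $\Lambda$ that has $O$ as one atom and divides $\Lambda\setminus O$ according to the word $x_{[0,M]}$. Split $\mu$ into $\mu^+|_O$, $\mu^+|_{\Lambda\setminus O}$ and $\mu^0$. Since $\mu^0$ has zero entropy, the entropy of the partition satisfies
\begin{equation}\label{side}
\mathrm H_\mu(\mathcal Z)\le4\epsilon M\log\#\mathcal A+o(M)\qquad(M\to\infty).
\end{equation}
The atoms are clopen, so $\mathrm H_{\mu_k}(\mathcal Z)\to\mathrm H_\mu(\mathcal Z)$.

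With $M$ fixed, take $k$ so large that $|t_k-t|<\eta/2$ and:
\begin{enumerate}
\item[(i)] $t_k-f\ge\frac12(t-f)$ on the orbits of the points of $\mathcal F$;
\item[(ii)] $t_k-f(\varphi^ix)>\frac\delta4w_x(i)$ for good $x$ and $|i|\le M'$;
\item[(iii)] points of $\mathcal F$ that connect before $t$ also connect before $t_k$;
\item[(iv)] no point of $\mathcal F$ connects with $H_k$ before $t_k$.
\end{enumerate}
Color $p\in\mathcal F$ \emph{red} if $H_k\to_{t_k}p$, and \emph{blue} otherwise. By (iii), the anchors in $\mathcal F$ of a good point all have the same color, which we assign to the point. For $x\in O$, the points $x$ and $\varphi^Mx$ have the same color. By Lemma \ref{conn} and (iv), if $p$ is red and $p'$ is blue, then none of the relations
\begin{equation}\label{forbidden}
p\to_{t_k}p',\qquad H_k\to_{t_k}p',\qquad p\to_{t_k}H_k
\end{equation}
holds.

\medskip\noindent\emph{Step 2: a failed connection has two critical times.}
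Say that $[m,n]$ is \emph{obstructed} for $x\in H_k$ if at least one endpoint is finite and:
\begin{itemize}
\item either $m=-\infty$, or $\varphi^mx$ is good and red;
\item either $n=\infty$, or $\varphi^nx$ is good and blue.
\end{itemize}
A time $i\in[m,n]$ is \emph{critical} if
\[
t_k-f(\varphi^ix)\le\tfrac\delta{20}\big(u_x(i,n)+s_x(m,i)\big).
\]

A critical time is at distance more than $2M$ from both endpoints. Indeed, suppose $n-i\le2M$. If $s_x(m,i)\le u_x(i,n)$, then (ii) at $\varphi^nx$ shows that $i$ is not critical. Otherwise $\lambda_2^{i-m}>\lambda_1^{2M}$, so $i-m<M'$, and (ii) at $\varphi^mx$ gives the same conclusion. The other endpoint is symmetric. It follows that $|f(\varphi^ix)-t|<\eta$ at critical times.

We claim that an obstructed interval has at least two critical times. Suppose it has at most one. Form $y$ from $x$ as follows. If $m$ is finite, replace the past at time $m$ by that of an anchor $p\in\mathcal F$ of $\varphi^mx$. If $n$ is finite, replace the future at time $n$ by that of an anchor $p'\in\mathcal F$ of $\varphi^nx$. Then $y$ agrees with $x$ on $[m-N,n+N]$.

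By \eqref{glue}, $f(\varphi^iy)<t_k$ at the noncritical times of $[m,n]$. By \eqref{tail} and (i), the same holds outside $[m,n]$. Suppose there is a critical time $i$. Since good points are framed, we can choose $p,p'$ so that $a_i\xi\le0$ and $b_i\zeta\le0$ in Lemma \ref{linear}. Then $f(\varphi^iy)\le f(\varphi^ix)<t_k$.

In both time directions $y$ is asymptotic to a subhorseshoe below $t_k$, so $m_f(y)<t_k$. Thus $y$ realizes one of the relations \eqref{forbidden}, a contradiction.

\medskip\noindent\emph{Step 3: two critical times determine a further block.}
Let $X\subset H_k$ be a set of points that agree on $[m,n]$, and suppose that $[m-M,n+M]$ is obstructed for every $x\in X$. We claim that $X$ splits into at most $CM^4$ parts with the following property: on each part, either $n$ is finite and $x_{[n,n+M]}$ is constant, or $m$ is finite and $x_{[m-M,m]}$ is constant.

First split $X$ into at most $CM^2$ parts on each of which
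\[
u_x(n,n+M)\asymp\alpha,\qquad s_x(m-M,m)\asymp\beta,
\]
for fixed $\alpha,\beta\in[\lambda_1^M,1]$. At an infinite endpoint we take the corresponding number to be $1$. Let $u_i,s_i$ be the values of $u_x(i,n),s_x(m,i)$ at one chosen point of $X$. By Step 2, a critical time $i$ of any $x$ in the part lies in $[m+M,n-M]$, and it satisfies
\begin{equation}\label{crit}
0<t_k-f(\varphi^ix)\le C(\alpha u_i+\beta s_i).
\end{equation}
In particular, Lemma \ref{linear} applies at time $i$ on the interval $[m,n]$.

Different words $x_{[n,n+M]}$ define disjoint intervals of length $\asymp\alpha$. So if $|\xi|\le C\alpha$ for all pairs of points in a set, then $x_{[n,n+M]}$ takes at most $C$ values on that set. In the same way, $|\zeta|\le C\beta$ leaves at most $C$ values for $x_{[m-M,m]}$. We distinguish three kinds of points.

\emph{Points having a critical time with $s_i\le\alpha u_i$.} These are all the points if $m=-\infty$, and there are none if $n=\infty$. Select such a time for each point, and split the points in two classes according to the sign of $a_i$. Take $x,y$ in one class, named so that $a_i\xi\ge0$, where $i$ is the time selected for $x$. Since $f(\varphi^iy)<t_k$, we get from \eqref{crit}
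\[
C^{-1}u_i|\xi|-Cs_i\le f(\varphi^iy)-f(\varphi^ix)\le C\alpha u_i.
\]
Hence $|\xi|\le C\alpha$.

\emph{Points having a critical time with $u_i\le\beta s_i$.} By symmetry, these form two classes on which $|\zeta|\le C\beta$.

\emph{The remaining points.} Now $m,n$ are finite, and all critical times satisfy $\alpha<s_i/u_i<1/\beta$. The ratio $s_i/u_i$ decreases geometrically in $i$, so at most $CM$ times satisfy this. Split the points into at most $CM^2$ classes according to a pair $i<j$ of critical times, which exists by Step 2. For $x,y$ in one class, \eqref{crit} gives
\[
|a_l\xi+b_l\zeta|\le C(\alpha u_l+\beta s_l)\qquad(l=i,j).
\]
By Lemma \ref{linear}, the determinant of this system has modulus at least $C^{-1}u_js_i$. Since $u_i\le u_j$ and $s_j\le s_i$, Cramer's rule yields
\[
|\xi|\le C\Big(\alpha+\beta\frac{s_j}{u_j}\Big),\qquad |\zeta|\le C\Big(\beta+\alpha\frac{u_i}{s_i}\Big).
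\]
If $\beta s_j\le\alpha u_j$, then $|\xi|\le C\alpha$ on the class. Otherwise $\alpha u_i\le\beta s_i$, and $|\zeta|\le C\beta$ on the class. The claim follows.

\medskip\noindent\emph{Step 4: the entropy is small.}
Consider the blocks $[jM,(j+1)M]$ for $0\le j<q$. Call the $j$-th block of $x\in H_k$ \emph{hidden} if $\varphi^{jM}x\in O$. A hidden block has the common color of its endpoints. The \emph{label} of a block consists of the atom of $\mathcal Z$ containing $\varphi^{jM}x$ and, if the block is hidden, its color.

Let $X\subset H_k$ be a set of points with the same $q$ labels and the same symbols outside $(0,qM)$. Call a block \emph{undecided} if its word is not constant on $X$. Such a block is hidden. If there are undecided blocks, one of the following applies.
\begin{itemize}
\item The first undecided block is blue. Use Step 3 with $m=-\infty$ and with $n$ the left endpoint of this block.
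\item The last undecided block is red. Use Step 3 with $n=\infty$ and with $m$ the right endpoint of this block.
\item Some undecided block is red and the next undecided block is blue. Having different colors, they share no endpoint. Use Step 3 with $[m,n]$ the interval between them.
\end{itemize}
In each case $X$ splits into at most $CM^4$ parts, each with fewer undecided blocks. By induction, $\#X\le(CM^4)^q$.

The measure $\mu_k$ is Markov with finite memory. So the conditional entropy of the symbols in $(0,qM)$, given all the others, is $qMh(\mu_k)-O(1)$ as $q\to\infty$. Each label has entropy at most $\mathrm H_{\mu_k}(\mathcal Z)+\log2$. Dividing by $q$ and letting $q\to\infty$, we obtain
\[
Mh\le Mh(\mu_k)\le\mathrm H_{\mu_k}(\mathcal Z)+\log(2CM^4).
\]
Now let $k\to\infty$, and then $M\to\infty$. By \eqref{side}, $h\le4\epsilon\log\#\mathcal A$. This is false for small $\epsilon$.
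\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $f\in\mathcal P$ and $t\le\tilde c_f$. There are $t'>t$ and finitely many subhorseshoes, on each of which $t$ is transverse, such that every transitive compact subset of $\Lambda_{t'}$ lies in one of them. For $t=\tilde c_f$, take $\Lambda$ itself and use (P2). For $t<t'<\tilde c_f$, take the components of $\Lambda_{t'}^{(n)}$ with $n$ large. They have dimension less than $1$, so (P1) applies.

The results of Subsections \ref{near} and \ref{key} hold for each infinite member of this family, viewed as a horseshoe. Hence the conclusions of Lemma \ref{safe}(c) and Proposition \ref{finite} hold at every $t\le\tilde c_f$.

\begin{lemma}\label{descend}
Let $t\le\tilde c_f$, $t_k\downarrow t$ and $*\in\{u,s\}$. Let $H_k$ be subhorseshoes below $t_k$ with $D_*(H_k)\to d>0$. For every $\epsilon>0$ there is a subhorseshoe $H$ below $t$, with $D_*(H)>d-\epsilon$, that connects before $t+\epsilon$ with infinitely many $H_k$.
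\end{lemma}

\begin{proof}
Take measures on $H_k$ attaining the maximum in \eqref{dim}, and pass to a limit $\mu$ along a subsequence. Entropy is upper semicontinuous, so $h(\mu)\ge d\chi_*(\mu)$. Some ergodic component $\nu$, with support in $\operatorname{supp}\mu\subset\Lambda_t$, satisfies the same inequality.

Let $Q$ be a small cylinder with $\nu(Q)>0$. It meets infinitely many $H_k$. Apply Lemma \ref{safe}(c) with $U=Q$, and then the last assertion of Lemma \ref{conn}.
\end{proof}

Fix $a>c_f$. Since $L_f$ is constant on $(\tilde c_f,\infty)$, we may assume $a<\tilde c_f$. By \eqref{dim}, there is $\gamma>0$ such that $HD(H)\ge\Delta_f(a)/2$ implies $D_u(H),D_s(H)\ge\gamma$. There is also $h>0$ such that $H$ has entropy at least $h$ whenever $D_u(H)$ or $D_s(H)$ is at least $\gamma/2$.

By Proposition \ref{finite} and compactness, a single finite set $\mathcal O$ of periodic orbits serves this $h$ at all levels in $[a,\tilde c_f]$. For $p,p'\in\mathcal O$, let $t(p,p')$ be the infimum of the levels before which they connect. We show that $\Delta_f$ is right-continuous at every $t\in[a,\tilde c_f)$ different from all the numbers $t(p,p')$.

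Take $t_k\downarrow t$ and $H_k$ below $t_k$ with $HD(H_k)\to\Delta_f(t+)$. After passing to a subsequence, $D_u(H_k)\to d_u\ge\gamma$ and $D_s(H_k)\to d_s\ge\gamma$, and each $H_k$ connects before $t_k$ with the same orbit $p\in\mathcal O$. Let $\epsilon<\gamma/2$ be smaller than the distance from $t$ to the numbers $t(p,p')$.

For $*=u,s$, let $H^*$ be given by Lemma \ref{descend}. It has entropy at least $h$, so it connects before $t$ with some $p^*\in\mathcal O$. It also connects before $t+\epsilon$ with $p$, through one of the $H_k$. Thus $t(p,p^*)\le t+\epsilon$, and the choice of $\epsilon$ forces $t(p,p^*)<t$.

Therefore $H^u$ and $H^s$ both connect with $p$ before $t$, and so they lie in a common subhorseshoe below $t$. By \eqref{dim},
\[
\Delta_f(t)\ge D_u(H^u)+D_s(H^s)>d_u+d_s-2\epsilon=\Delta_f(t+)-2\epsilon.
\]
Letting $\epsilon\to0$ gives right-continuity. Since $\Delta_f$ is left-continuous, Proposition \ref{formula} shows that every discontinuity of $L_f$ in $[a,\infty)$ is either $\tilde c_f$ or one of the finitely many numbers $t(p,p')$. \qed

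\section{Proof of Theorem \ref{dich}}

\subsection{The case of constant ratio}
Periodic measures are dense among invariant measures, so $\chi_s=\rho\chi_u$ for all invariant measures. By \eqref{dim}, $HD(H)=(1+1/\rho)D_u(H)$ for every subhorseshoe $H$. Lemma \ref{descend} now shows that $\Delta_f$ is right-continuous at every $t\le\tilde c_f$. This proves (a).

\subsection{A persistent discontinuity}

\begin{lemma}\label{cross}
If $\rho$ is not constant on a subhorseshoe $H$, there are disjoint infinite subhorseshoes $A,B\subset H$ such that $\rho$ is not constant on $A$ and
\[
\max\{HD(A),HD(B)\}<D_u(A)+D_s(B)<1.
\]
\end{lemma}

\begin{proof}
Take periodic orbits $p,q\subset H$ with $\rho(p)>\rho(q)$. Let $X,Y\subset H$ be the closures of nonperiodic orbits homoclinic to $p$ and $q$ respectively. Choose the first orbit to follow $q$ for a long time, with transitions of bounded length.

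For large $n$, the graph of $X^{(n)}$ consists of the cycle $p$ and one further path. This path has length $n+O(1)$ and follows $p$ except for $O(1)$ symbols. Because of the long passage near $q$, the periodic orbits that use it have $\rho\ne\rho(p)$.

Let $l$ be the period of $p$. The first-return loops at a vertex of the path have lengths $n+O(1)+jl$, one for each $j\ge0$. So Bowen's equation for $D=D_*(X^{(n)})$ gives $\sum_{j\ge0}e^{-D\chi_*(p)(n+jl)}\asymp1$, and hence
\[
D_*(X^{(n)})\sim\frac{\log n}{n\,\chi_*(p)}\qquad(*=u,s).
\]
The same holds for $Y$ and $q$. Choose $\theta$ with $\chi_u(p)/\chi_u(q)<\theta<\chi_s(p)/\chi_s(q)$, and put $A=X^{(n)}$ and $B=Y^{(\lfloor\theta n\rfloor)}$. For large $n$ these sets are disjoint, their dimensions are small, $D_u(A)>D_u(B)$ and $D_s(A)<D_s(B)$.
\end{proof}

\begin{lemma}\label{jump}
Let $A,B\subset H$ be as in Lemma \ref{cross}, and let $U$ be a neighborhood of $H$. There are $\gamma>0$ and a smooth function $g\ge0$ vanishing near $A$ with the following property. If $f\in C^1(S,\R)$ satisfies
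\[
f>g-\gamma\ \text{ on }\Lambda,\qquad\|f-g\|_{C^1(U)}<\gamma,
\]
then $L_f$ has a discontinuity in $(1/2,3/2)$.
\end{lemma}

\begin{proof}
Every long word of $A$ has two \emph{extreme continuations} in $A$, which give the least and the greatest value of $\pi^u$. As a pair, they depend only on the last few symbols of the word. So they form a finite shift-invariant set, and they are eventually periodic. Choose distinct periodic orbits $a_1,a_2\subset A$ such that no extreme continuation is asymptotic to $a_1$. Choose $b_1,b_2\subset B$ in the same way, using continuations into the past.

Let $x\in H$ go from $a_1$ to $b_1$, and let $x'\in H$ go from $b_2$ to $a_2$. Let $X$ be the union of $A$, $B$ and these two orbits, and put $P=X^{(2k+1)}$ with $k$ large. The graph of $P$ consists of the graphs of $A$ and $B$ and two disjoint paths. The first leads from $A$ to $B$ along $x$, and the second leads from $B$ to $A$ along $x'$. Let $Q$ be the $k$-cylinder of $x'$. It corresponds to an edge of the second path, and its rectangle lies in $U$.

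The graph of $A$ can be left only at a word that follows $a_1$ for $2k-O(1)$ steps. The second path ends at a word that follows $a_2$ except for $O(1)$ symbols. The extreme continuations of this word in $A$ therefore never reach the exit. At each of their steps, $P$ offers the same choices as $A$, so they are also extreme in $P$. The same argument applies to pasts in $B$. Consequently the point $y$ of the product set $P\cap Q$ at which both $\pi^u$ and $\pi^s$ are least goes from $B$ to $A$, and it visits $Q$ only once.

Fix $\epsilon>0$ with $D_u(A)+D_s(B)-\epsilon>\max\{HD(A),HD(B)\}$. Choose a smooth $g\ge0$ as follows.
\begin{itemize}
\item Near the $k$-cylinders disjoint from $P$, let $g=2$.
\item Near the other $k$-cylinders, except $Q$, let $g=0$.
\item On the rectangle of $Q$, let $|g-1|<1/10$, let both partial derivatives of $g$ in the coordinates $(\pi^u,\pi^s)$ be positive, and let $Dg_y\in\Theta(A,B,y,\epsilon)$.
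\end{itemize}

For small $\gamma$ and $f$ as in the statement, $t^*=f(y)$ lies in $(1/2,3/2)$ and is the minimum of $f$ on $P\cap Q$. A subhorseshoe below $t^*$ lies in $P$ and avoids $Q$, so it lies in $A$ or in $B$. By \eqref{upper},
\[
L_f(t^*)\le\max\{HD(A),HD(B)\}.
\]
On the other hand, $x$ realizes $A\to_{t^*}B$, and $f<\gamma$ on the rest of the orbit of $y$. By Proposition \ref{lower}, $L_f(t)\ge D_u(A)+D_s(B)-\epsilon$ for all $t>t^*$.
\end{proof}

\subsection{End of the proof of Theorem \ref{dich}}
Start with $H_1=\Lambda$ and $U_1=S$. Given $H_n$ and $U_n$, let $A_n,g_n,\gamma_n$ be provided by the two lemmas. Put $H_{n+1}=A_n$, and let $U_{n+1}\subset U_n$ be a neighborhood of $A_n$ on which $g_n$ vanishes.

Choose positive numbers $\epsilon_n$, with $\epsilon_{n+1}<\epsilon_n/3$, decreasing so fast that $f=\sum_n\epsilon_ng_n$ converges in $C^\infty$ and
\[
\Big\|\sum_{j>n}\epsilon_jg_j\Big\|_{C^1}<\gamma_n\epsilon_n\qquad\text{for all }n.
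\]
Then $f/\epsilon_n$ satisfies the hypotheses of Lemma \ref{jump} at stage $n$. So $L_f$ has a discontinuity in each of the disjoint intervals $(\epsilon_n/2,3\epsilon_n/2)$. Since $f\ge0$, we have $c_f=0$, and these discontinuities accumulate there. The hypotheses of the first $N$ stages are $C^1$-open conditions on $f$, which completes the proof of (b). \qed

\medskip
\noindent\emph{Correction to the proof of Lemma \ref{generic}.} The clause beginning ``For small $\gamma$ it follows that'' is garbled and should read simply ``For $x,y\in Y$ we then have''. The displayed inequality that follows it is the argument: for small $\gamma$ it gives $d(x,y)\le C|\pi^sx-\pi^sy|$ on $Y$.

\end{document}
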